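\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\di}{\mathrm{d}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ALip}{\mathbf{A}_{\mathrm{Lip}}}
\newcommand{\Ad}{\mathbf{A}_{d}}
\newcommand{\Ag}{\mathbf{A}_{\gamma}}
\newcommand{\AS}{\mathbf{A}_{\Sigma^{00}}}
\newcommand{\Ap}{\mathbf{A}_{\fp}}
\newcommand{\Aq}{\mathbf{A}_{\fq}}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the homogenization theorem\\ for sticky SDEs with local times}
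\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aryasova, Pavlyukevich and Pilipenko proved that closely spaced semipermeable sticky
hyperplanes act on a multivariate diffusion, in the limit, as an extra drift combined with a
slower clock. We give a short proof of their theorem. The It\^o--Tanaka formula, applied to one
explicit piecewise quadratic function, turns the sum of all local time terms into a time
integral with a small error, and Gronwall's lemma then gives the convergence. Neither exit times
nor compactness arguments are needed.

The proof also yields a mean square rate of convergence, whose order in the distance between
the hyperplanes is optimal, and it covers the regime with a deterministic limit.
\end{abstract}

\section{Setting and the main results}

Homogenization replaces a medium that has a fine structure by an effective medium that has none.
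For a diffusion with rapidly oscillating coefficients, the standard tool is a \emph{corrector}:
a small function whose It\^o differential contains the difference between an oscillating term and
its average, see \cite{BLP}. In this paper the fine structure consists of parallel membranes.
Each of them pushes the diffusion through a local time term, as the origin does for the skew
Brownian motion \cite{HS}. The limit theorem for this model is due to Aryasova, Pavlyukevich and
Pilipenko \cite{APP25}. We show that it follows quickly from an elementary corrector.

We use the model of \cite{APP25}, written in vector form. Let $n\geq 0$, $m\geq1$ and
$\e,\delta,\lambda\in(0,1]$. Coordinates in $\bR^{1+n}$ are numbered $0,\dots,n$. The membranes are
the hyperplanes $\{a_k^\e\}\times\bR^n$, $k\in\bZ$, where $a_k^\e<a_{k+1}^\e$. The process
$Z^{\e,\delta}=(X^{\e,\delta},Y^{\e,\delta})\in\bR\times\bR^n$ solves
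\begin{equation}\label{e:Z}
Z^{\e,\delta}_t=z_0+\int_0^t\sigma(s,Z^{\e,\delta}_s)\,\di W_s+\int_0^t b(s,Z^{\e,\delta}_s)\,\di s
+\delta\sum_{k\in\bZ}\int_0^t\kappa(s,a_k^\e,Y^{\e,\delta}_s)\,\di L^{a_k^\e}_s(X^{\e,\delta}).
\end{equation}
Here $W$ is an $m$-dimensional Brownian motion and $L^a$ is the symmetric local time at $a$. The
vector $\kappa=(\beta,\theta^1,\dots,\theta^n)$ collects the permeability and the sliding
coefficients. We put $\Sigma=\sigma\sigma^\top$. The sticky diffusion is
$Z^{\e,\delta}\circ(A^{\e,\delta,\lambda})^{-1}$, where
\begin{equation}\label{e:A}
A^{\e,\delta,\lambda}_t=t+\lambda\sum_{k\in\bZ}\int_0^t\gamma(s,a_k^\e,Y^{\e,\delta}_s)\,
\di L^{a_k^\e}_s(X^{\e,\delta}).
\end{equation}

The assumptions are those of \cite{APP25}. All limits are taken as $\e,\delta,\lambda\to0$.

\smallskip\noindent
$\ALip$: The functions $b$, $\sigma$, $\kappa$ are bounded and Lipschitz on $\bR_+\times\bR^{1+n}$.

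\smallskip\noindent
$\Ad$: For some bounded Lipschitz function $d\colon\bR\to\bR$ with $\inf d>0$,
\[
\eta_\e:=\e+\sup_{k\in\bZ}\Big|\frac{a_{k+1}^\e-a_k^\e}{\e}-d(a_k^\e)\Big|\to0 .
\]

\noindent
$\Ag$: The function $\gamma\colon\bR_+\times\bR^{1+n}\to[0,\infty)$ is bounded and continuous.

\smallskip\noindent
$\AS$: $\inf\Sigma^{00}>0$.

\smallskip\noindent
$\Ap$: $\delta/\e\to\fp\in[0,\infty]$.

\smallskip\noindent
$\Aq$: $\lambda/\e\to\fq\in[0,\infty]$.

\smallskip
Throughout, $Z^{\e,\delta}$ is an arbitrary weak solution of \eqref{e:Z}, on a filtered
probability space that may depend on $\e$ and $\delta$. As in \cite{APP25}, the limit theorems take
such a solution as given and do not require it to be unique. Existence and uniqueness are a
separate question, treated in \cite[Theorem 1.1]{APP25}, which we do not revisit. Set
\[
\rho(t,x,y):=\frac{\Sigma^{00}(t,x,y)}{d(x)},\qquad
\|\xi\|_T:=\Big(\E\sup_{t\leq T}|\xi_t|^2\Big)^{1/2}.
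\]
Under $\ALip$ and $\Ad$ the function $\rho$ is bounded and Lipschitz.

The following statement contains the main convergence theorem of \cite{APP25}, namely
Theorem 1.3 there. It adds the estimate \eqref{e:rate}, and it dispenses with $\AS$ in
parts 1 and 2.

\begin{thm}\label{t:main}
Suppose that $\ALip$, $\Ad$ and $\Ap$ hold with $\fp<\infty$. Put $B:=b+\fp\kappa\rho$, and let
$\bar Z$ be the unique strong solution of
\begin{equation}\label{e:Zbar}
\bar Z_t=z_0+\int_0^t\sigma(s,\bar Z_s)\,\di W_s+\int_0^tB(s,\bar Z_s)\,\di s .
\end{equation}

1. We have $Z^{\e,\delta}\Rightarrow\bar Z$ in $C(\bR_+,\bR^{1+n})$. If \eqref{e:Z} and
\eqref{e:Zbar} are driven by the same $W$, then for all $T>0$ and all small $\e,\delta$
\begin{equation}\label{e:rate}
\|Z^{\e,\delta}-\bar Z\|_T\leq C_T\Big(\eta_\e+\Big|\frac\delta\e-\fp\Big|\Big).
\end{equation}

2. If $\Ag$ and $\Aq$ hold with $\fq<\infty$, then
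$(Z^{\e,\delta},A^{\e,\delta,\lambda})\Rightarrow(\bar Z,\bar A)$ in
$C(\bR_+,\bR^{1+n}\times\bR_+)$, where
\begin{equation}\label{e:Abar}
\bar A_t:=\int_0^t v(s,\bar Z_s)\,\di s,\qquad v:=1+\fq\gamma\rho .
\end{equation}

3. If $\Ag$, $\AS$ and $\Aq$ hold with $\fq=\infty$, and $\gamma>0$ at every point, then
$(A^{\e,\delta,\lambda})^{-1}\Rightarrow0$.
\end{thm}

\begin{cor}\label{c:sticky}
In case 2 of Theorem \ref{t:main},
$Z^{\e,\delta}\circ(A^{\e,\delta,\lambda})^{-1}\Rightarrow\widehat Z:=\bar Z\circ\tau$, where
$\tau:=\bar A^{-1}$. The pair $(\tau,\widehat Z)$ is the weak solution, unique in law, of
\begin{equation}\label{e:Zhat}
\di\widehat Z_t=\frac{\sigma}{\sqrt v}(\tau_t,\widehat Z_t)\,\di\widehat W_t
+\frac Bv(\tau_t,\widehat Z_t)\,\di t,\qquad
\di\tau_t=\frac{\di t}{v(\tau_t,\widehat Z_t)},\qquad (\tau_0,\widehat Z_0)=(0,z_0).
\end{equation}
In case 3, $Z^{\e,\delta}\circ(A^{\e,\delta,\lambda})^{-1}\Rightarrow z_0$.
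\end{cor}

\begin{rem}
For time-independent coefficients, the first equation in \eqref{e:Zhat} is the one in
\cite[Corollary 1.4]{APP25}. For time-dependent coefficients, the time argument $t$ used there has
to be replaced by $\tau_t$.
\end{rem}

For $\fp=\infty$ the same proof gives \cite[Theorem 1.5]{APP25}, again with a rate.

\begin{thm}\label{t:ode}
Suppose that $\ALip$, $\Ad$ and $\Ap$ hold with $\fp=\infty$. Put
$\widetilde Z_t:=Z^{\e,\delta}_{t\e/\delta}$ and
$\widetilde A_t:=A^{\e,\delta,\lambda}_{t\e/\delta}$, and let $\zeta$ solve
$\dot\zeta_t=(\kappa\rho)(0,\zeta_t)$, $\zeta_0=z_0$. Then for all $T>0$ and all small $\e,\delta$
\begin{equation}\label{e:rateode}
\|\widetilde Z-\zeta\|_T\leq C_T\big(\eta_\e+\delta+\sqrt{\e/\delta}\,\big).
\end{equation}
Suppose also that $\Ag$ holds and $\lambda/\delta\to\fr\in[0,\infty]$. If $\fr<\infty$, then
$\widetilde A_t\to\fr\int_0^t(\gamma\rho)(0,\zeta_s)\,\di s$ u.c.p. If $\fr=\infty$, $\AS$ holds and
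$\gamma>0$ at every point, then $\widetilde A^{-1}\Rightarrow0$.
\end{thm}

\begin{exa}\label{x:sharp}
Take $n=0$, $m=1$, $z_0=0$, $b=0$, $\sigma=\beta=1$ and $a_k^\e=k\e$, so that $\rho=1$ and
$\eta_\e=\e$. For $\delta=\e$ the limit is $W_t+t$, and
\begin{equation}\label{e:sharp}
\E|X^{\e,\e}_t-W_t-t|^2=\frac{\e^2t}{3}+\mathcal O(\e^3).
\end{equation}
Thus the order $\e$ in \eqref{e:rate} cannot be improved. The same model shows that the hypothesis
$\fp<\infty$ cannot be dropped from part 3 of Theorem \ref{t:main}. Both claims are checked at the
end of Section \ref{s:main}.
\end{exa}

In dimension one, local time terms can be removed by a change of scale. This was done by Harrison
and Shepp \cite{HS} for one membrane and in general by Le Gall \cite{LG}, who also derived limit
theorems. In higher dimensions, Weinryb \cite{W} treated periodic membranes in the plane, and
Hairer and Manson \cite{HM} treated a periodic medium with a single interface. We refer to
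\cite{APP25} for an account of these and related works.

The two works closest to ours both cut the path at its passages from one membrane to the next.
In \cite{APP24}, which concerns $\delta=\e$, smooth time-independent coefficients and no
stickiness, the limit generator is computed from the embedded Markov chain. In \cite{APP25}, the
authors bound the moments of the exit time from a strip and of the local time gained there, and
expand their means. They sum these expansions over about $\e^{-2}$ passages by a martingale law of
large numbers, prove tightness, and identify the limit by Skorokhod's representation and a
convergence theorem for stochastic integrals. Here these steps are replaced by the identity
\eqref{e:key} and Gronwall's lemma.

The corrector method itself is classical \cite{BLP}, and it has been applied to local times
before. In particular, Freidlin and Spiliopoulos \cite[Lemma 2.1]{FS} use it to average, in mean
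square, integrals against the boundary local time of a reflected Brownian motion in a narrow
tube. Theorem \ref{t:avg} below is an analogue of their lemma for membranes. What is particular to
our setting is that the corrector can be chosen so that \emph{both its value and its symmetric
derivative vanish on every membrane}. The singular terms of \eqref{e:Z} then drop out of the
calculation, whatever $\delta$, $\beta$ and $\theta$ are.

\medskip\noindent
\textbf{Notation.} Constants $C$ may change from line to line. They depend only on the
dimensions, the coefficients, $d$, $\fp$ and their subscripts, and never on $\e,\delta,\lambda$ or
the chosen solution. The row of $\sigma$ with index $0$ is $\sigma^0$. The abbreviation u.c.p.\
stands for convergence in probability, uniformly on compact time intervals.

We use three facts about the symmetric local times of a continuous semimartingale $X$. First, the
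measure $\di L_t^a(X)$ is carried by $\{t\colon X_t=a\}$. Second,
$\int_\bR\varphi(a)L^a_t(X)\,\di a=\int_0^t\varphi(X_s)\,\di\langle X\rangle_s$ for bounded Borel
$\varphi$ (the occupation formula). Third, if $u$ is a difference of convex functions, $u'$ is the
mean of its left and right derivatives, and $u''$ is its second derivative measure, then
\begin{equation}\label{e:IT}
u(X_t)=u(X_0)+\int_0^tu'(X_s)\,\di X_s+\frac12\int_\bR L^a_t(X)\,u''(\di a).
\end{equation}
See \cite[Chapter VI, \S1]{RY}; the symmetric form \eqref{e:IT} is the average of the one-sided
It\^o--Tanaka formulas for $X$ and $-X$.

\section{Dynamics with many membranes. Averaging of local times}\label{s:avg}

From now on we assume $\ALip$ and $\Ad$, take $\e$ so small that $\eta_\e\leq\frac12\inf d$, and
write $Z=(X,Y)$, $A$, $a_k$ without superscripts. Let $d_\e(x):=(a_{k+1}-a_k)/\e$ for
$x\in[a_k,a_{k+1})$. By $\Ad$ these intervals cover $\bR$, and
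\begin{equation}\label{e:de}
C^{-1}\leq d_\e\leq C,\qquad |d_\e-d|\leq C\eta_\e .
\end{equation}
A continuous path meets finitely many membranes in finite time. Hence
\[
\Lambda_t:=\sum_{k\in\bZ}L^{a_k}_t(X)
\]
is finite, continuous and non-decreasing, and it grows only when $X_t\in\{a_k\}_{k\in\bZ}$. The
local time terms in \eqref{e:Z} and \eqref{e:A} equal
$\delta\int_0^t\kappa(s,Z_s)\,\di\Lambda_s$ and $\lambda\int_0^t\gamma(s,Z_s)\,\di\Lambda_s$.
We show that $\e\,\di\Lambda_s$ may be replaced by $\rho(s,Z_s)\,\di s$. The error is
\[
R_t(f):=\e\int_0^tf(s,Z_s)\,\di\Lambda_s-\int_0^t(f\rho)(s,Z_s)\,\di s .
\]

\begin{thm}\label{t:avg}
For every bounded Lipschitz function $f$ on $\bR_+\times\bR^{1+n}$, every $\delta\in(0,1]$ and
every $T>0$,
\[
\|R(f)\|_T\leq C_f(\e+\eta_\e T)\qquad\text{and}\qquad\|\e\Lambda\|_T\leq C(\e+T).
\]
\end{thm}

\begin{proof}
\textbf{Step 1. The corrector.} Put a parabolic arch over each layer:
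\[
u(x):=\frac{(x-a_k)(a_{k+1}-x)}{d_\e(x)},\qquad x\in[a_k,a_{k+1}).
\]
Across each layer, whatever its width, the slope of $u$ falls linearly from $\e$ to $-\e$. At
each membrane it jumps back from $-\e$ to $\e$. Therefore $u$ is a difference of convex functions,
and
\begin{equation}\label{e:u}
0\leq u\leq C\e^2,\qquad|u'|\leq\e,\qquad u(a_k)=u'(a_k)=0 .
\end{equation}
The measure $\frac12u''$ consists of an atom of mass $\e$ at every $a_k$ and of the density
$-1/d_\e$. In the formulas below, all functions are evaluated at $X_t$ or at $(t,Z_t)$.
By \eqref{e:u},
\begin{equation}\label{e:zero}
u\,\di\Lambda_t=u'\,\di\Lambda_t=0 .
\end{equation}
So \eqref{e:IT} and the occupation formula, with $\di\langle X\rangle_t=\Sigma^{00}\,\di t$, give
\begin{equation}\label{e:key}
\di u(X_t)=\e\,\di\Lambda_t-\frac{\Sigma^{00}}{d_\e}\,\di t+u'\,(b^0\,\di t+\sigma^0\,\di W_t).
\end{equation}

\noindent
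\textbf{Step 2. Smooth integrands.} Let $g\in C^2$ satisfy
\begin{equation}\label{e:g}
|g|+|Dg|+\e|D^2g|\leq K,
\end{equation}
where $D$ is the derivative in all variables $(t,z)$. By It\^o's formula,
\[
\di g(t,Z_t)=\mathcal Lg\,\di t+(\nabla g)^\top\sigma\,\di W_t+\delta\,\kappa\cdot\nabla g\,\di\Lambda_t,
\qquad
\mathcal L:=\partial_t+b\cdot\nabla+\frac12\sum_{i,j=0}^n\Sigma^{ij}\partial_i\partial_j .
\]
Apply the product rule to $g(t,Z_t)u(X_t)$. The last term of $\di g$ is multiplied by $u$ and
vanishes by \eqref{e:zero}. With \eqref{e:key} we obtain
\begin{equation}\label{e:prod}
\di(gu)=\di R_t(g)+P_t\,\di t+Q_t\,\di W_t,
\end{equation}
where
\[
P=u\,\mathcal Lg+u'\Big(gb^0+\sum_{j=0}^n\Sigma^{0j}\partial_jg\Big)
+g\,\Sigma^{00}\Big(\frac1d-\frac1{d_\e}\Big),\qquad
Q=u\,(\nabla g)^\top\sigma+u'g\,\sigma^0 .
\]
By \eqref{e:de}, \eqref{e:u} and \eqref{e:g}, we have $|gu|\leq CK\e^2$, $|P|\leq CK\eta_\e$ and
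$|Q|\leq CK\e$. Integrating \eqref{e:prod} and using Doob's inequality, we get
\begin{equation}\label{e:Rg}
\|R(g)\|_T\leq CK\big(\e^2+\eta_\e T+\e\sqrt T\big)\leq CK(\e+\eta_\e T),
\end{equation}
since $\sqrt T\leq1+T$ and $\e\leq\eta_\e$. The choice $g=1$ gives $\|\e\Lambda\|_T\leq C(\e+T)$.

\smallskip\noindent
\textbf{Step 3. Lipschitz integrands.} Extend $f$ by $f(t,z):=f(0,z)$ for $t<0$. Let
$g:=f*\varphi_\e$, where $\varphi_\e=\e^{-n-2}\varphi(\cdot/\e)$ and $\varphi$ is a fixed smooth
probability density on $\bR^{n+2}$ with compact support. Then $|f-g|\leq C_f\e$. Since
$Dg=Df*\varphi_\e$ and $D^2g=Df*D\varphi_\e$, condition \eqref{e:g} holds with $K=C_f$. Finally,
\[
\|R(f)-R(g)\|_T\leq\|f-g\|_\infty\big(\|\e\Lambda\|_T+T\|\rho\|_\infty\big)\leq C_f\,\e(\e+T).
\]
Adding this to \eqref{e:Rg} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{t:main} and Corollary \ref{c:sticky}}\label{s:main}

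\begin{proof}[Proof of Theorem \ref{t:main}]
The functions $\sigma$ and $B$ are bounded and Lipschitz. We may therefore solve \eqref{e:Zbar} on
the probability space of $Z$, with the Brownian motion that drives $Z$. The law of $\bar Z$ does not
depend on $\e$ or $\delta$.

\smallskip
1. By the definition of $R$, applied to each component of $\kappa$, equation \eqref{e:Z} reads
\begin{gather*}
Z_t=z_0+\int_0^t\sigma(s,Z_s)\,\di W_s+\int_0^tB(s,Z_s)\,\di s+H_t,\\
H_t:=\frac\delta\e R_t(\kappa)+\Big(\frac\delta\e-\fp\Big)\int_0^t(\kappa\rho)(s,Z_s)\,\di s .
\end{gather*}
Once $\delta/\e\leq\fp+1$, Theorem \ref{t:avg} gives
$\|H\|_T\leq C_T(\eta_\e+|\delta/\e-\fp|)$. As the coefficients are bounded, it follows that
$\|Z\|_T+\|\bar Z\|_T\leq C_T$. Subtract \eqref{e:Zbar}. The Lipschitz property and the
inequalities of Doob and Cauchy--Schwarz yield
\[
\|Z-\bar Z\|_t^2\leq3\|H\|_T^2+C_T\int_0^t\|Z-\bar Z\|_s^2\,\di s,\qquad t\leq T .
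\]
Gronwall's lemma gives \eqref{e:rate}. In particular $Z-\bar Z\to0$ u.c.p., and since the law of
$\bar Z$ is fixed, $Z\Rightarrow\bar Z$.

\smallskip
2. Put
\[
\Gamma_t(f):=\e\int_0^tf(s,Z_s)\,\di\Lambda_s,\qquad
\bar\Gamma_t(f):=\int_0^t(f\rho)(s,\bar Z_s)\,\di s .
\]
For bounded Lipschitz $f$,
\begin{equation}\label{e:Gamma}
\|\Gamma(f)-\bar\Gamma(f)\|_T\leq\|R(f)\|_T+C_fT\|Z-\bar Z\|_T\to0 .
\end{equation}
The function $\gamma$ is only continuous. For $N\geq1$ choose a bounded Lipschitz $\gamma_N$ with
$|\gamma-\gamma_N|\leq1/N$ on $[0,T]\times\{|z|\leq N\}$. Outside an event of probability at most
$C_T/N$, both $Z$ and $\bar Z$ stay in $\{|z|\leq N\}$ up to time $T$. When they do, replacing
$\gamma$ by $\gamma_N$ changes $\Gamma-\bar\Gamma$ on $[0,T]$ by at most
$(\e\Lambda_T+T\|\rho\|_\infty)/N$. Since $\|\e\Lambda\|_T\leq C_T$,
\[
\E\Big[1\wedge\sup_{t\leq T}|\Gamma_t(\gamma)-\bar\Gamma_t(\gamma)|\Big]
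\leq\|\Gamma(\gamma_N)-\bar\Gamma(\gamma_N)\|_T+\frac{C_T}N .
\]
Let $\e,\delta\to0$ and then $N\to\infty$. We find that $\Gamma(\gamma)-\bar\Gamma(\gamma)\to0$
u.c.p., and hence $(Z,\Gamma(\gamma))\Rightarrow(\bar Z,\bar\Gamma(\gamma))$. For $\fq<\infty$ this
proves part 2, because
\[
A_t=t+\frac\lambda\e\,\Gamma_t(\gamma),\qquad\bar A_t=t+\fq\,\bar\Gamma_t(\gamma).
\]

3. The convergence $\Gamma(\gamma)\Rightarrow\bar\Gamma(\gamma)$ does not involve $\lambda$. Fix
$r,T>0$. Now $\gamma\rho>0$, so $\bar\Gamma_r(\gamma)>0$ a.s., while $T\e/\lambda\to0$. Therefore
\[
\P\Big(\sup_{t\leq T}A^{-1}_t>r\Big)=\P(A_r<T)\leq\P\big(\Gamma_r(\gamma)\leq T\e/\lambda\big)\to0 .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:sticky}]
The paths of $A$ and $\bar A$ are continuous functions $h$ such that $h(0)=0$ and $h(t)-t$ is
non-decreasing. Such functions have $1$-Lipschitz inverses, so that
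$\sup_{[0,T]}|h_1^{-1}-h_2^{-1}|\leq\sup_{[0,T]}|h_1-h_2|$ for any two of them. Thus
$(Z,A^{-1})\Rightarrow(\bar Z,\tau)$ in case 2, and $(Z,A^{-1})\Rightarrow(\bar Z,0)$ in case 3.
Composition of continuous paths is continuous for locally uniform convergence, which gives both
limits.

The process $\widehat W_t:=\int_0^{\tau_t}\sqrt{v(s,\bar Z_s)}\,\di W_s$ is a Brownian motion by
L\'evy's characterization. The time change $\tau$ turns \eqref{e:Zbar} and \eqref{e:Abar} into
\eqref{e:Zhat}, see \cite[Chapter V, \S1]{RY}. Conversely, any solution of \eqref{e:Zhat} has
$1/\|v\|_\infty\leq\dot\tau\leq1$. The reverse time change shows that
$(\widehat Z\circ\tau^{-1},\tau^{-1})$ satisfies \eqref{e:Zbar} and \eqref{e:Abar}, which determine
its law.
\end{proof}

\begin{proof}[Verification of Example \ref{x:sharp}]
Let $\delta=\e$. By \eqref{e:key},
\[
X_t-W_t-t=\e\Lambda_t-t=u(X_t)-\int_0^tu'(X_s)\,\di W_s .
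\]
Off the membranes we have $4u=\e^2-(u')^2$, and $X$ spends zero time on them by the occupation
formula. Hence \eqref{e:zero}, \eqref{e:key} and It\^o's formula give
\[
\mathcal O(\e^4)=\E\,u(X_t)^2=\E\int_0^t\big((u')^2-2u\big)(X_s)\,\di s
=\frac32\,\E\int_0^tu'(X_s)^2\,\di s-\frac{\e^2t}2 .
\]
Now \eqref{e:sharp} follows from the It\^o isometry.

Next let $\delta=\sqrt\e$ and $\gamma(x)=1/(1+x^2)$. By Theorem \ref{t:avg},
$X_t=W_t+\e^{-1/2}(t+R_t(1))\to\infty$ in probability for each $t>0$, and so
$\E\Gamma_1(\gamma)=\E R_1(\gamma)+\E\int_0^1\gamma(X_s)\,\di s\to0$. If $\lambda/\e\to\infty$ slowly
enough, then $A_1\to1$ in probability, and $A^{-1}$ does not tend to $0$.
\end{proof}

\section{Proof of Theorem \ref{t:ode}}

Let $\alpha:=\e/\delta$. Since $\alpha\to0$, we may assume that $\alpha\leq1$. For bounded Lipschitz
$f$,
\[
\widetilde\Gamma_t(f):=\delta\int_0^{\alpha t}f(s,Z_s)\,\di\Lambda_s
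=\int_0^t(f\rho)(\alpha s,\widetilde Z_s)\,\di s+\frac1\alpha R_{\alpha t}(f).
\]
Theorem \ref{t:avg} on the interval $[0,\alpha T]$ and the Lipschitz property of $f\rho$ in time
give
\begin{equation}\label{e:tildeG}
\Big\|\widetilde\Gamma(f)-\int_0^\cdot(f\rho)(0,\widetilde Z_s)\,\di s\Big\|_T
\leq C_f(\delta+\eta_\e T+\alpha T^2),\qquad
\|\delta\Lambda\|_{\alpha T}\leq C(\delta+T).
\end{equation}
Since $\sigma$ and $b$ are bounded, \eqref{e:Z} shows that
$\|\widetilde Z-z_0-\widetilde\Gamma(\kappa)\|_T\leq C_T\sqrt\alpha$. Thus
\[
\widetilde Z_t=z_0+\int_0^t(\kappa\rho)(0,\widetilde Z_s)\,\di s+\widetilde H_t,\qquad
\|\widetilde H\|_T\leq C_T\big(\eta_\e+\delta+\sqrt\alpha\big),
\]
and Gronwall's lemma gives \eqref{e:rateode}.

By \eqref{e:tildeG} and \eqref{e:rateode},
$\|\widetilde\Gamma(f)-\int_0^\cdot(f\rho)(0,\zeta_s)\,\di s\|_T\to0$ for bounded Lipschitz $f$. The
approximation that follows \eqref{e:Gamma} applies with $\widetilde Z$, $\zeta$ and
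$\delta\Lambda_{\alpha T}$ in place of $Z$, $\bar Z$ and $\e\Lambda_T$. It yields
\[
\widetilde\Gamma_t(\gamma)\to\int_0^t(\gamma\rho)(0,\zeta_s)\,\di s\quad\text{u.c.p.}
\]
As $\widetilde A_t=\alpha t+(\lambda/\delta)\widetilde\Gamma_t(\gamma)$, this settles the case
$\fr<\infty$. If $\fr=\infty$ and $\gamma\rho>0$, then for all $r,T>0$
\[
\P\Big(\sup_{t\leq T}\widetilde A^{-1}_t>r\Big)
\leq\P\big(\widetilde\Gamma_r(\gamma)\leq T\delta/\lambda\big)\to0,
\]
which completes the proof.\qed

\end{document}
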